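\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{exa}[lem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Aut}{Aut}

\title{Locally injective maps of the saddle connection complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(S,q)$ be a half-translation surface other than the pillowcase. We prove that every locally injective simplicial map from its saddle connection complex to a saddle connection complex of no larger dimension is induced by an affine diffeomorphism. The target may come from a flat surface with arbitrary cone angles. If the target is an arc complex, the map is induced by a homeomorphism, and finite subcomplexes already have this property. The pillowcase is a true exception, even for automorphisms, and we determine what happens there. Examples show that the other hypotheses are needed, and that the corresponding statement for saddle flip graphs is false.
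\end{abstract}

\section{Introduction}

Let $S$ be a closed, connected, oriented surface with a finite non-empty set $\cZ$ of marked points. The vertices of the \emph{arc complex} $\A(S,\cZ)$ are the isotopy classes of essential arcs, and its simplices are the sets of disjoint arcs. Irmak and McCarthy \cite{IM} showed that its injective simplicial self-maps come from homeomorphisms. Shinkle \cite{Shi} extended this, apart from the thrice-marked sphere, to locally injective maps into any arc complex of no larger dimension. Here a simplicial map is \emph{locally injective} if it is injective on the closed star of every vertex.

A half-translation structure $q$ with singular set $\cZ$ singles out the \emph{saddle connection complex} $\A(S,q)\subseteq\A(S,\cZ)$, spanned by the arcs that are saddle connections. The rigidity theorem of Disarlo, Randecker and Tang \cite{DRT}, found independently by Pan \cite{Pan}, states that \emph{isomorphisms} between such complexes are induced by affine diffeomorphisms. A map that is merely injective could a priori send crossing saddle connections to disjoint ones, so combinatorial tests for triangles do not transfer to it. In this paper we prove rigidity for such maps.

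We allow more general targets. For a closed oriented Euclidean cone surface $Y$ with finitely many marked points, including all cone points, let $\A(Y)$ be the complex of its simple saddle connections. A \emph{pillowcase} is a half-translation sphere whose singular set consists of four simple poles.

\begin{thm}[Rigidity of locally injective maps]\label{thm:main}
Let $(S,q)$ be a half-translation surface that is not a pillowcase. Let $Y$ be a half-translation surface, or any Euclidean cone surface, with $\dim\A(Y)\le\dim\A(S,q)$. Then every locally injective simplicial map $\phi\colon\A(S,q)\to\A(Y)$ is induced by an affine diffeomorphism $F\colon(S,q)\to Y$. In particular, $Y$ is a half-translation surface and $\phi$ is an isomorphism. The map $F$ is unique, unless $(S,q)$ is a once-marked torus, when there are two.
\end{thm}

The heart of the matter is a statement in which the target has no geometry.

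\begin{thm}[Rigidity inside arc complexes]\label{thm:arc}
Let $(S,q)$ be a half-translation surface that is not a pillowcase. Every locally injective simplicial map from $\A(S,q)$ to an arc complex $\A(S',\cZ')$ of no larger dimension is induced by a homeomorphism $(S,\cZ)\to(S',\cZ')$. Moreover, $\A(S,q)$ is an increasing union of finite subcomplexes, each of which has the same property.
\end{thm}

All pillowcases are affine equivalent, and we write $\PP$ for one of them. Let $\TT_2$ be the torus $\R^2/(2\Z\times\Z)$ with its two integer points marked.

\begin{thm}[The pillowcase]\label{thm:pillow}
\leavevmode
\begin{enumerate}[(i)]
\item Exchanging each saddle connection of $\PP$ with the other one of the same slope defines an automorphism $\iota$ of $\A(\PP)$. No homeomorphism induces $\iota$.
\item The locally injective simplicial self-maps of $\A(\PP)$ form the group $\Aff(\PP)\times\langle\iota\rangle$.
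\item Let $Y$ be a half-translation surface with $\dim\A(Y)\le\dim\A(\PP)$. There is a locally injective simplicial map $\A(\PP)\to\A(Y)$ if and only if $Y$ is affine equivalent to $\PP$ or to $\TT_2$.
\end{enumerate}
\end{thm}

Consequently, \emph{every injective simplicial self-map of every saddle connection complex is an automorphism}. The isomorphism theorems in \cite{DRT,Pan} allow simple poles and do not exclude the pillowcase, so Theorem~\ref{thm:pillow}(i) corrects their statements in this one case. All other cases are contained in Theorem~\ref{thm:main}, whose proof does not use them.

Theorem~\ref{thm:main} fails for targets of every larger dimension, and it fails for maps that are only injective on simplices. It has no analogue for saddle flip graphs either: in every genus $g\ge2$ we find a translation surface whose saddle flip graph has a non-affine automorphism. We do not classify maps into complexes of larger dimension.

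\paragraph{Overview of the paper}
Sections \ref{sec:flat} and \ref{sec:flow} contain background and some facts about straight-line flows. We then study the faces of the images of triangulations, as follows.
\begin{enumerate}
\item \textbf{Ties (Lemma \ref{lem:tie}).} If two sides of such a face are tallest in some direction, they form a corner on $(S,q)$. Rotating the direction produces two or three corners of total angle $\pi$.
\item \textbf{Cylinders (Proposition \ref{prop:semi}).} Triangles in a cylinder with a simple boundary component are preserved.
\item \textbf{Triangles (Proposition \ref{prop:tri}).} Either the corners from the first step form a triangle, or they fit together at a pole or along a simple boundary. We rule out the last option, and deduce that every triangle with a vertex that is not a pole is preserved.
\item \textbf{Orientation and rigidity (Sections \ref{sec:orient} and \ref{sec:rigid}).} The triangles assemble into a homeomorphism, which is isotopic to an affine map when the target is flat.
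\end{enumerate}
Section \ref{sec:sharp} treats the pillowcase and the examples.

\paragraph{Combinatorial rigidity results in the topological setting}
The subject starts with Ivanov's theorem on the curve complex \cite{Iva}. For arc complexes see \cite{IM,Dis,Shi}. Finite rigid sets were introduced by Aramayona and Leininger \cite{AL}, and constructed in arc complexes by Shinkle \cite{Shi}. Theorem~\ref{thm:arc} shows that they can be chosen to consist of saddle connections of a prescribed flat structure. Topological flip graphs are rigid outside a few cases \cite{KP,AKP}, in contrast with Example~\ref{exa:flip}.

\paragraph{Relations to other work}
The passage from triangles to orientations to an affine map follows the plan of \cite{DRT,Pan}. From these papers we also take the flowing lemma (Lemma~\ref{lem:flow}), the use of convex pentagons and annuli, and the connectivity argument for orientations. Squares and pentagons of flips play a similar role in \cite{AKP}. Both \cite{DRT} and \cite{Pan} finish with a theorem of Duchin, Leininger and Rafi \cite{DLR} on half-translation structures with equal sets of cylinder curves. We have only an inclusion, and arbitrary cone angles in the target, so we prove a substitute (Proposition~\ref{prop:affine}). Rigidity for arbitrary cone angles is suggested as a problem in \cite{DRT}, with reference to \cite{DELS}. Theorem~\ref{thm:main} settles the case in which the domain is a half-translation surface.

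\section{Half-translation surfaces and saddle connections}\label{sec:flat}

We fix conventions and list the results that are used without proof. Write $X=(S,q)$. The singularities have cone angles $k\pi$ with $k\ge1$. Those with $k=1$ are \emph{poles}, and $k=2$ is allowed. Two saddle connections are \emph{disjoint} if their interiors do not meet. If $S$ has genus $g$, every triangulation has $N=6g-6+3|\cZ|$ edges, so $\dim\A(S,q)=\dim\A(S,\cZ)=N-1$. We have $N>3$ unless $X$ is a once-marked torus.

Triangles and triangulations on $X$ always have saddle connections as edges. A polygon has embedded interior, but two of its sides may be the same saddle connection. An edge of a triangulation is \emph{flippable} if its two triangles form a strictly convex quadrilateral. When $N>3$, distinct triangles have distinct sets of sides, since otherwise the two would cover the surface. The same holds for ideal triangles.

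\begin{enumerate}[(F1)]
\item Every simplex extends to a triangulation. There are finitely many saddle connections of bounded length, and the directions of saddle connections are dense \cite{Mas}.
\item The triangulations containing a given, possibly empty, simplex are connected by flips of edges outside that simplex \cite{Tah}.
\item If a closed Euclidean triangle maps to $X$ by a local isometry, with exactly its vertices going to singularities, then its interior is embedded \cite[Section 3.2]{DRT}.
\item On a translation surface, the flow in almost every direction is uniquely ergodic \cite{KMS}.
\end{enumerate}

Cylinders are open and maximal. A \emph{transverse arc} of a cylinder $C$ is a saddle connection in $C$ that joins its two boundary components. Each boundary component is divided into \emph{boundary edges}. At most two boundary edges are the same saddle connection, and no edge is glued to itself. Following \cite{Pan}, a boundary component with only one edge is \emph{simple}, and $C$ is then \emph{semisimple}.

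Let $C$ be horizontal, with $m$ bottom edges and $n$ top edges. A triangulation of $C$ gives a cyclic word with $m$ letters $D$ and $n$ letters $U$, recording whether each triangle has its base at the bottom or at the top. The letters between two fixed transverse arcs may be put in any order. An arc is flippable exactly when the letters on its two sides differ. In particular, an arc of largest horizontal displacement is flippable. We \emph{twist} $C$ by repeatedly flipping such an arc. The largest displacement then decreases to $-\infty$, so every arc is eventually flipped and none returns.

\section{Flowing results}\label{sec:flow}

This section builds triangulations adapted to a direction. We call the chosen direction horizontal and measure \emph{heights} perpendicularly to it. The first lemma comes from \cite[Propositions 6.1 and 6.2]{DRT}; see also \cite[Section 3]{Pan}. We include a short proof.

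\begin{lem}[Triangles on a tallest edge]\label{lem:flow}
Let $a$ have maximal height $h>0$ in a simplex $\sigma$. On each side of $a$ there is a triangle of height $h$, with $a$ as a side, whose interior misses $\sigma$.
\end{lem}

\begin{proof}
Shear so that $a=\{0\}\times[0,h]$, and consider its right side. For $0<y<h$, let $\tau(y)$ be the first positive time at which the horizontal ray from $(0,y)$ meets $\sigma\cup\cZ$. If this happens at a regular point, then $\tau$ is affine near $y$.

Suppose some ray ends at a singularity. Choose such an endpoint $(x_0,y_0)$ with $x_0$ minimal. On each component of $\{\tau<x_0\}$ the function $\tau$ is affine, and its limit at an endpoint other than $0$ or $h$ is at least $x_0$. So the triangle spanned by $a$ and $(x_0,y_0)$ lies to the left of the graph of $\tau$. By minimality its only singular points are its vertices, and (F3) applies.

Suppose no ray ends at a singularity. By recurrence $\tau$ is finite somewhere, so it is affine on all of $(0,h)$. The rays then end on a single edge of $\sigma$, whose height must be exactly $h$. They sweep out a trapezium or a triangle with singular vertices. Join $a$ to the first singularity on a non-degenerate horizontal side.
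\end{proof}

\begin{lem}[Adapted triangulations]\label{lem:adapted}
Let $\sigma$ be a simplex with maximal height $h>0$. There is a triangulation $\T\supseteq\sigma$ in which every triangle with a side of height $h$ has height $h$. If $X$ has no horizontal saddle connection, all edges of $\T$ have height at most $h$.
\end{lem}

\begin{proof}
Extend $\sigma$ to a simplex $\sigma_1$ that is maximal among those with heights at most $h$. Let $R$ be a complementary region with a non-horizontal boundary edge. Lemma~\ref{lem:flow}, applied to a tallest edge of $\partial R$, gives a triangle in $R$. By maximality its sides lie in $\sigma_1$, so it equals $R$. Now take any $\T\supseteq\sigma_1$. All its edges of height $h$ already belong to $\sigma_1$.
\end{proof}

Call the edges of height $h$ in $\T$ \emph{tall}. A triangle with a tall side is either a \emph{cap}, with one tall side, or a \emph{tooth}, with two tall sides and a horizontal base. Gluing these triangles along tall edges produces \emph{chains}. A chain without caps is a horizontal cylinder of height $h$. Any other chain is \emph{linear}: it is a convex polygon in a horizontal strip of height $h$, with one vertex strictly inside the strip at each end and all other vertices on the boundary of the strip. We call the two inner vertices its \emph{tips}. Each tip is joined to every other vertex by a saddle connection in the chain.

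\begin{lem}[Flips and pentagons]\label{lem:pent}
\leavevmode
\begin{enumerate}[(i)]
\item If $a$ is strictly tallest in a simplex $\sigma$ for some direction, then $a$ is flippable in some triangulation containing $\sigma$.
\item Let $T=OAB$ be a triangle with horizontal base $AB$, not contained in a horizontal cylinder. Let $\sigma\supseteq\partial T$ be a simplex whose other members have smaller height than $T$. Then there is a strictly convex pentagon $pABp'O$, with $p$ and $p'$ strictly between the levels of $AB$ and $O$, whose interior meets $\sigma$ only in $OA$ and $OB$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), perturb the direction so that there is no horizontal saddle connection. Then both triangles on $a$ given by Lemma~\ref{lem:adapted} are caps. For (ii), the chain of $T$ is linear. Take $p$ and $p'$ to be its tips.
\end{proof}

\section{Image triangles}\label{sec:image}

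In Sections \ref{sec:image} to \ref{sec:triangle} we assume that $N>3$, and we fix a locally injective simplicial map $\phi\colon\A(S,q)\to\A(S',\cZ')$ into an arc complex of no larger dimension. The pillowcase is still allowed. The dimensions must be equal, so $\phi$ sends triangulations to ideal triangulations and flips to flips. A flip is determined by the arc that is removed. Hence (F2) gives the following, which also holds when $N=3$.

\begin{lem}[One triangulation suffices]\label{lem:unique}
Two locally injective simplicial maps $\A(S,q)\to\A(S',\cZ')$ that agree on the edges of one triangulation are equal. \qed
\end{lem}

We realise arcs on $S'$ as geodesics for a complete hyperbolic metric of finite area on $S'\setminus\cZ'$.

\begin{definition}[Image triangles]
An \emph{image triangle} is a face of $\phi(\T)$ for some triangulation $\T$, with each side labelled by the edge of $\T$ that maps to it. We refer to the labels as its sides and write it as $[a,b,c]$. It is \emph{genuine} if $a,b,c$ bound a triangle on $X$. That triangle is then said to be \emph{preserved}.
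\end{definition}

An image triangle is a face of $\phi(\T)$ for \emph{every} $\T$ containing its sides. It could a priori be folded, with an inner side that occurs twice and cannot be flipped. In that case its two labels are parallel, since otherwise Lemma~\ref{lem:pent}(i) would let us flip the inner one.

\subsection{Links of codimension two}

\begin{lem}[Commuting flips]\label{lem:commute}
If $a$ and $b$ are flippable in $\T$ and their quadrilaterals share no triangle, then no face of $\phi(\T)$ has both $a$ and $b$ as sides.
\end{lem}

\begin{proof}
The two flipped edges are disjoint, so their images do not cross. But in a common face these images would run from two different vertices to the opposite sides, and would cross.
\end{proof}

Remove two arcs from an ideal triangulation of $S'$. The non-triangular part of the complement is then one of the following: two pieces, each a quadrilateral or a once-punctured monogon; a once-punctured bigon; a pentagon; or an annulus with one marked point on each boundary component. The link has at most four vertices in the first two cases. It is a $5$-cycle for the pentagon and a bi-infinite path for the annulus.

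The diagonals of a strictly convex pentagon $P$ on $X$ form a $5$-cycle in such a link, on which $\phi$ is injective. Every symmetry of the $5$-cycle comes from a symmetry of the pentagon, so we obtain the next lemma.

\begin{lem}[Images of pentagons]\label{lem:image-pent}
Let $P$ be a strictly convex pentagon and let $\T\supseteq\partial P$ be a triangulation. Then $\phi$ acts on the diagonals of $P$ like an identification of $P$ with an ideal pentagon in $S'$. So each side $f$ of $P$ has a label $f^*\in\T$, not a diagonal of $P$, with the following property. Every triangle in $P$ becomes an image triangle when its sides $f$ on $\partial P$ are replaced by $f^*$. Exactly one face of $\phi(\T)$ has as sides both diagonals of $P$ that lie in $\T$. \qed
\end{lem}

\subsection{Ties and wedges}

\begin{lem}[Ties]\label{lem:tie}
Let $\Delta$ be an image triangle. Fix a direction, and let $E$ be the set of sides of $\Delta$ of maximal height $h>0$. If $|E|\ge2$, then either
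\begin{enumerate}[(i)]
\item $E$ consists of the two non-horizontal sides of a triangle with a horizontal base, or
\item $E$ consists of transverse arcs of one semisimple horizontal cylinder.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:adapted} to the sides of $\Delta$. We may retriangulate the chains freely, provided that we keep $E$.

In each chain that meets $E$, some member of $E$ can be made flippable. In a linear chain, join the first member of $E$ to the tip preceding it. In a cylinder, $E$ cuts the cyclic word into \emph{pieces}, and we can order the pieces internally so that some cut separates different letters. By Lemma~\ref{lem:commute}, $E$ therefore lies in one chain.

If that chain is linear, the first and the last member of $E$ can be made flippable at the same time, using both tips. By Lemma~\ref{lem:commute} the part of the chain between them is a single tooth, which gives (i).

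It remains to treat a cylinder with $m,n\ge2$, assuming that (i) fails. We find a piece $w$ with both ends flippable, such that $w$ and the rest of the word have at least two letters each. This contradicts Lemma~\ref{lem:commute}. If no piece contains both letters, then one of the letters occurs in only one piece, because there are at most three pieces. Take this piece as $w$. Otherwise let $w$ contain both letters. The rest of the word has at least two letters, as (i) fails. If the rest contains both letters, order it to begin and end with different letters, and order $w$ to match. If the rest is a power of $D$, say, then $w$ contains two letters $U$, and we put them at its ends.
\end{proof}

Suppose the sides of $\Delta$ are not all parallel. Let $K(\Delta)$ be the convex hull of their holonomy vectors, taken with both signs. It is a parallelogram or a hexagon. Let $[v,w]$ be an edge of $K(\Delta)$, traversed clockwise, and call its direction horizontal. The sides with vectors $v$ and $w$ are tallest, so Lemma~\ref{lem:tie} applies. In both of its cases we get an isometric immersion of the Euclidean triangle $(0,v,w)$ into $X$, with no singularity in its interior, that sends $[0,v]$ and $[0,w]$ to these two sides. In case (ii), the point $0$ goes to the vertex on the simple boundary.

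We call such a triangle a \emph{wedge} of $\Delta$, with \emph{apex} $0$ and \emph{base} $[v,w]$. Turning clockwise about the apex, the wedge \emph{starts} at an end of one side of $\Delta$ and \emph{finishes} at an end of another. For the moment, the base may contain singularities. We choose one wedge for each pair of opposite edges of $K(\Delta)$. Their apex angles add up to $\pi$.

\section{Cylinders}\label{sec:cylinder}

The goal of this section is to show that $\phi$ behaves correctly on semisimple cylinders. Let $C$ be a horizontal cylinder. A \emph{$C$-face} is a face of $\phi(\T)$, for some $\T\supseteq\partial C$, that has a transverse arc of $C$ as a side.

\begin{lem}[Faces along a cylinder]\label{lem:region}
The $C$-faces of $\phi(\T)$ depend only on the triangulation of $C$ induced by $\T$. Their sides are transverse arcs of $C$ or are horizontal. Their union $C'$ does not depend on $\T$.
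\end{lem}

\begin{proof}
Let $x\notin\partial C$ be a non-transverse side of a $C$-face $\Delta$. If $x$ were flippable, we could twist $C$ until a side of $\Delta$ is about to be flipped, and contradict Lemma~\ref{lem:commute}. So no flip outside $\overline C$ destroys $\Delta$, and the first claim follows from (F2). If $x$ is not horizontal, it is strictly tallest in $\partial C\cup\{x\}$. By Lemma~\ref{lem:pent}(i) it is then flippable for some triangulation of the outside of $C$, which we have just excluded. Finally, flipping a transverse arc does not change the union of the $C$-faces.
\end{proof}

\begin{prop}[Semisimple cylinders]\label{prop:semi}
If $C$ is semisimple, every triangle in $C$ is preserved. Hence every $C$-face is genuine and has the sides of a triangle in $C$.
\end{prop}

\begin{proof}
The second claim follows from the first, because each arc borders only two faces.

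Let the bottom of $C$ be a single edge $u$, of length $L$, and develop $C$ with $u=[0,L]$. Let $z_j$, $j\in\Z$, be the top vertices in order, with $z_{j+n}=z_j+L$. Put $e_j=[0,z_j]$ and $d_j=[z_j,z_{j+1}]$. The triangulations of $C$ are the sets $E_j=\{e_{j-n},\dots,e_j\}$. Its triangles have sides $\{u,e_{j-n},e_j\}$ or $\{d_j,e_j,e_{j+1}\}$. The cylinder lies on only one side of $u$, since otherwise $X$ would be a once-marked torus.

\medskip
\textbf{Claim.} Suppose the transverse sides of a $C$-face have least index $0$ and greatest index $i\ge1$. Then either the face has a horizontal side equal to $u$ or $d_{i-1}$, or $i=2$ and $d_0$ is glued to $d_1$.

Consider the wedge that starts at $e_i$. The first horizontal ray met when turning clockwise from an end of $e_i$ runs along $u$ or $d_{i-1}$. If the wedge finishes at a horizontal side, we have the first alternative. Otherwise it finishes at $e_0$. Its median is then horizontal, has length $|z_i-z_0|/2$, and runs along an edge that has $C$ on both sides. So the ray along $d_{i-1}$ from $z_i$ is glued to the ray along $d_0$ from $z_0$. This forces $i\ge2$. The interior of the median contains no singularity, so $d_0$ and $d_{i-1}$ both have length at least $|z_i-z_0|/2$. Thus $i=2$, proving the claim.

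\medskip
Suppose $n=1$. The infinitely many $e_j$ have distinct images, so $\phi(e_0)$ and $\phi(e_1)$ triangulate an annulus. There are thus two faces $[e_0,e_1,x]$ and $[e_0,e_1,y]$, with $x\ne y$ horizontal. The claim gives $\{x,y\}=\{u,d_0\}$, as required.

Now suppose $n\ge2$. Choose a point $s$ on the top line strictly between $z_j-L$ and $z_{j-1}$, such that no saddle connection is parallel to $[0,s]$. For this direction $u$ is strictly tallest in $\partial C\cup E_j$, and $z_{j-1},z_j$ lie strictly inside the strip spanned by $u$. Lemma~\ref{lem:flow} gives a triangle below $u$, outside $C$, whose third vertex $p_j$ is also strictly inside this strip. So $P_j=(0,p_j,L,z_j,z_{j-1})$ is a strictly convex pentagon. Its diagonals include $u$, $e_j$ and $e_{j-1-n}$. Apply Lemma~\ref{lem:image-pent} to $P_j$ and $P_{j+1}$. Among the $C$-faces for $E_j$ there is one with sides $u,e_j$ and one with sides $u,e_{j-n}$.

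Suppose $C'$ lies on both sides of $\phi(u)$. Then the arc obtained by flipping $\phi(u)$ depends only on $E_j$. The saddle connections $[p_j,z_j]$ and $[p_{j+1},z_j]$ are both flips of $u$ in triangulations containing $E_j\cup\partial C$. They have the same image and lie in the star of $e_j$, so $p_j=p_{j+1}$. This holds for all $j$. But the segments from a fixed point to the $z_j$ cannot all cross $[0,L]$.

Hence $C'$ lies on only one side of $\phi(u)$, and the face on that side is $[u,e_{j-n},e_j]$. This deals with the triangles on $u$.

The flip from $E_n$ to $E_{n+1}$ replaces $[u,e_0,e_n]$ by $[u,e_1,e_{n+1}]$. So its image takes place in a quadrilateral with consecutive sides $e_n,u,e_1,x$, where $x\ne u$. Thus $[e_0,e_1,x]$ and $[e_n,e_{n+1},x]$ are $C$-faces. Suppose $x$ is transverse. The claim for the first face gives $x=e_2$, with $d_0$ glued to $d_1$. The claim for the second, with indices shifted, gives $n=3$, with $d_2$ glued to $d_3=d_0$. Then three boundary edges are one saddle connection, which is impossible. So $x$ is horizontal, and the claim gives $x=d_0$. Shifting the indices completes the proof.
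\end{proof}

\begin{cor}[Wedges are triangles]\label{cor:tie}
Alternative (i) of Lemma~\ref{lem:tie} always holds. In particular, all wedges are triangles on $X$.
\end{cor}

\begin{proof}
A saddle connection that crosses the boundary of a horizontal cylinder $C$ is taller than $C$. So in case (ii), $\Delta$ is a $C$-face, and it has the sides of a triangle in $C$. This also shows that the two sides at the apex of any wedge bound a triangle with it as their corner, so that its base is a single saddle connection.
\end{proof}

\section{Detecting triangles}\label{sec:triangle}

We now show that triangles are preserved, except possibly those whose three vertices are poles. The first step is to see how the wedges of an image triangle fit together.

\begin{lem}[Three configurations]\label{lem:three}
Let $\Delta$ be an image triangle whose sides are not all parallel. For any choice of its wedges, one of the following holds.
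\begin{enumerate}[(a)]
\item $\Delta$ is genuine.
\item The apex of every wedge is a pole.
\item A side $u$ of $\Delta$ is a simple boundary component of a cylinder $C$. One wedge starts and another finishes at $u$, and both lie on the side of $u$ facing $C$.
\end{enumerate}
\end{lem}

\begin{proof}
Each side of $\Delta$ at a vertex of $K(\Delta)$ starts one wedge and finishes another. If it does both at the same end, the two apex sectors are adjacent. If it does so at different ends, the two wedges lie on the same side of it, and we call it \emph{turning}.

If no side is turning, the sectors close up around a point of angle $\pi$, giving (b). If exactly one side $u$ is turning, the sectors form an angle $\pi$ between the two ends of $u$, on one side of $u$. Nearby parallel leaves on that side are closed, giving (c).

Otherwise some wedge $OAB$, with apex $O$, has both $a=OA$ and $b=OB$ turning. Draw $AB$ horizontally, with $O$ above it. The other wedge at $a$ has its apex at $A$, and the other wedge at $b$ has its apex at $B$.

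If $K(\Delta)$ is a parallelogram, these are one and the same wedge. Its apex sector contains only one horizontal ray. Seen from $A$ this ray is $AB$, and seen from $B$ it is $BA$. So the saddle connection $AB$ is glued to itself, which is impossible.

Thus $K(\Delta)$ is a hexagon, with a vertex $v$ between $O-A$ and $B-O$. The third side $c$ of $\Delta$ leaves $A$ with vector $v$ and leaves $B$ with vector $-v$. If $v$ points upwards, $c$ enters the triangle $OAB$ at $A$ and crosses $b$. If $v$ points downwards, $c$ enters it at $B$ and crosses $a$. So $v$ is horizontal and $c=AB$, giving (a).
\end{proof}

\subsection{Simple boundaries}

\begin{lem}[Triangles on a simple boundary]\label{lem:descent}
Let $u$ be a simple boundary component of a cylinder $C$. Every triangle with side $u$ that lies on the side facing $C$ is preserved.
\end{lem}

\begin{proof}
Draw $u=AB$ as the bottom of $C$, and let $T=OAB$ be such a triangle. By Proposition~\ref{prop:semi} we may assume $T\not\subseteq \overline C$. Then $T$ crosses the top line of $C$ within a single edge $d$ of the developed picture. Only finitely many triangles on $u$ of bounded height pass through $d$, because their sides have bounded length. So we may assume by induction that the lower ones are preserved.

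Take the pentagon $pABp'O$ of Lemma~\ref{lem:pent}(ii). It is convex and has no interior singularity, so it meets the top line of $C$ only within $d$. The lower triangles $pAB$ and $p'AB$ thus lie in $C$ or pass through $d$, and they are preserved. In the notation of Lemma~\ref{lem:image-pent}, the two faces along the diagonal $pB$ are $[pB,(pA)^*,u^*]$ and a face with a second diagonal as a side. The first must be $[pB,pA,u]$. Arguing likewise for $p'A$, we get
\[\{(pA)^*,u^*\}=\{pA,u\},\qquad \{(p'B)^*,u^*\}=\{p'B,u\}.\]

Suppose $u^*\ne u$. Then $pA=p'B$ as saddle connections, and $(p'B)^*=u$. The segments $Ap$ and $Bp'$ leave the bottom vertex of $C$ in the same direction, so the parallelogram $pABp'$ closes up to a semisimple cylinder. By Proposition~\ref{prop:semi} the triangle $pBp'$ is preserved. Only one face has both diagonals $pB$ and $pp'$ as sides, so $(p'B)^*=p'B\ne u$, a contradiction. Hence $u^*=u$, and $[OA,OB,u]$ is an image triangle.
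\end{proof}

\begin{cor}[Only poles obstruct]\label{cor:poles}
An image triangle is genuine if it has a wedge whose apex is not a pole.
\end{cor}

\begin{proof}
We need only consider case (c) of Lemma~\ref{lem:three}. Take $C$ horizontal. Suppose both wedges at $u$ lie in $C$. Then the vertices of $K(\Delta)$ come from $u$ and from transverse arcs, so no side of $\Delta$ is taller than $C$. Thus $\Delta$ is a $C$-face, and it is genuine by Proposition~\ref{prop:semi}.

Otherwise some wedge $T$, with sides $u,a$ at its apex and with base $a'$, is not contained in $C$. Flow from the interior of $u$ across $C$, parallel to $a'$. We reach an open segment of the top line whose length is the circumference of $C$. One of its endpoints is an interior point of $a'$, hence regular, so the segment contains a singularity. Therefore $T$ lies in no cylinder parallel to $a'$.

Measure heights with $a'$ horizontal. By Corollary~\ref{cor:tie}, the third side $c$ of $\Delta$ has smaller height than $T$. It does not cross $a'$, since it would then have to run to the apex of $T$. Lemma~\ref{lem:pent}(ii) gives a pentagon with diagonals $u,a$ in a triangulation containing $a'$ and $c$. By Lemma~\ref{lem:image-pent}, only one face has both $u$ and $a$ as sides. This face is $\Delta$, and by Lemma~\ref{lem:descent} it is also $[u,a,a']$.
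\end{proof}

\subsection{General triangles}

\begin{prop}[Triangles are preserved]\label{prop:tri}
Every triangle that has a vertex which is not a pole is preserved.
\end{prop}

\begin{proof}
Let $T=OAB$, where $O$ is not a pole. Make $AB$ horizontal, and put $a=OA$ and $b=OB$.

First suppose that $T$ lies in no horizontal cylinder. Take the pentagon $P$ of Lemma~\ref{lem:pent}(ii). Lemma~\ref{lem:image-pent} gives a face $\Delta=[a,b,c]$ of $\phi(\T)$, where $\T\supseteq\partial P\cup\{a,b\}$. Suppose $c$ is taller than $T$. By Lemma~\ref{lem:pent}(i) it is flippable in a triangulation containing $\partial P\cup\{a,b\}$, with its quadrilateral outside $P$. Since $a$ is flippable inside $P$, this contradicts Lemma~\ref{lem:commute}. So $a$ and $b$ are tallest in $\Delta$, and we may choose $T$ as a wedge. By Corollary~\ref{cor:poles}, $\Delta$ is genuine. The only triangle of $\T$ with sides $a$ and $b$ is $T$, so $T$ is preserved.

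Now let $T$ lie in a horizontal cylinder $C$. By Proposition~\ref{prop:semi} we may assume $m,n\ge2$. Triangulate $C$ so that $T$ shares the edge $b$ with a triangle $T'$ whose vertex opposite its base is the same vertex $O$. By Corollary~\ref{cor:tie}, a $C$-face has at most two transverse sides, and if it has two, they are sides of a triangle in $C$. Together with Lemma~\ref{lem:region}, this shows that no $C$-face has two parallel labels of which one is transverse. So none is folded.

Suppose some $C$-face has only one transverse side. Glue the $C$-faces along their transverse sides. The component of this face is then a polygon, since its dual graph is a path. Twisting $C$ forever flips the diagonals of this polygon infinitely often, without repetition. This is impossible, as $\phi$ is injective on the transverse arcs of $C$.

So each of the two faces along $\phi(b)$ has a second transverse side, and has $T$ or $T'$ as a wedge. Both faces are genuine by Corollary~\ref{cor:poles}. They are distinct, so both $T$ and $T'$ are preserved.
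\end{proof}

\section{Orienting triangles}\label{sec:orient}

In this section we prove Theorem~\ref{thm:arc}. Keep the assumptions of Section~\ref{sec:image}. The \emph{sign} of a preserved triangle is $+1$ if its sides have the same cyclic order on $S$ and on $S'$, and $-1$ otherwise.

\begin{lem}[Three out of four]\label{lem:quad}
If three of the four triangles in a strictly convex quadrilateral are preserved, then all four are preserved and have the same sign.
\end{lem}

\begin{proof}
Let the sides be $a,b,c,d$ in cyclic order, and let the diagonals be $e,e'$. Name them so that the triangles $\{e',b,c\}$, $\{e',d,a\}$ and $\{e,c,d\}$ are preserved. Up to reversal, the quadrilateral around $\phi(e')$ has sides in the order $b,c,d,a$ or $b,c,a,d$. In the second case the flip produces $[e,c,a]$ and $[e,d,b]$. Neither is $[e,c,d]$, because $a\ne d$ and $b\ne c$. So the first case holds, and the lemma follows.
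\end{proof}

\begin{prop}[Consistent orientation]\label{prop:orient}
If $X$ is not a pillowcase, then all triangles are preserved and have the same sign.
\end{prop}

\begin{proof}
Call a triangle \emph{polar} if its three vertices are poles. By Gauss--Bonnet, some singularity is not a pole. So a triangulation with a polar triangle has an edge $e$ between a polar triangle and a non-polar one. The angles of their quadrilateral at the ends of $e$ are less than $\pi$. Indeed, equality would make the two triangles the only ones at that pole, and they would have the same vertices. So $e$ is flippable, and the other three triangles of its quadrilateral are not polar. By Proposition~\ref{prop:tri} and Lemma~\ref{lem:quad}, the polar one is preserved. The flip removes it and creates no polar triangle. Repeating this shows that all triangles are preserved.

For the signs we argue as in \cite[Section 10]{DRT}. Fix a saddle connection $e$ and one side of it. By (F2), any two triangles on that side are related by flips that keep $e$. By Lemma~\ref{lem:quad} they have the same sign. By Lemma~\ref{lem:pent}(i), $e$ is flippable in some triangulation, so the signs on its two sides agree. Since $S$ is connected, the sign is constant.
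\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arc}]
Fix a triangulation $\T_0$, and suppose first that $N>3$. By Proposition~\ref{prop:orient}, the triangles of $\T_0$ correspond injectively to faces of $\phi(\T_0)$, and hence bijectively, by counting. As the sign is constant, homeomorphisms between corresponding triangles can be chosen to match along the edges. They define a homeomorphism $F\colon(S,\cZ)\to(S',\cZ')$ that agrees with $\phi$ on $\T_0$. By Lemma~\ref{lem:unique}, $F$ induces $\phi$.

If $N=3$, then $X$ is a once-marked torus and its vertex stars are infinite. So the target is not the thrice-marked sphere, whose arc complex is finite. It is therefore a once-marked torus, where every bijection between two triangulations comes from a homeomorphism. Lemma~\ref{lem:unique} applies again.

Let $\K_i$ be the union of the maximal simplices that are at most $i$ flips from $\T_0$. These finite subcomplexes exhaust $\A(S,q)$. A locally injective map on $\K_i$, into an arc complex of no larger dimension, is determined by its values on $\T_0$. Suppose that for infinitely many $i$ there is such a map not induced by a homeomorphism. Up to homeomorphism there are only finitely many triangulated surfaces with $N$ labelled edges. After passing to a subsequence and composing with homeomorphisms, our maps thus have the same target and agree on $\T_0$. They then extend one another. Their union is locally injective on $\A(S,q)$, so it is induced by a homeomorphism, a contradiction. Hence $\K_i$ has the required property for all large $i$.
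\end{proof}

\section{Rigidity}\label{sec:rigid}

It remains to pass from homeomorphisms to affine maps. Let $Y$ be a Euclidean cone surface, with underlying marked surface $(S',\cZ')$. The completion of the universal cover of $Y\setminus\cZ'$ is CAT(0); compare \cite{MT}. So a saddle connection is the unique shortest path in its homotopy class, and two saddle connections realise their intersection number. Thus $\A(Y)$ is an induced subcomplex of $\A(S',\cZ')$. The two have the same dimension, since $Y$ has a Delaunay triangulation.

\begin{prop}[One inclusion suffices]\label{prop:affine}
Let $F\colon(S,\cZ)\to(S',\cZ')$ be a homeomorphism that takes each saddle connection $a$ of $X$ to an arc isotopic to a saddle connection $a'$ of $Y$. Then $Y$ is a half-translation surface, and $F$ is isotopic to an affine diffeomorphism.
\end{prop}

\begin{proof}
The image of any triangulation of $X$ straightens to a triangulation of $Y$ by Euclidean triangles. Isotope $F$ to be affine on the triangles of one fixed triangulation. Then $F$ is $\kappa$-bi-Lipschitz for some $\kappa$, so $|a|/\kappa\le|a'|\le\kappa|a|$ for every $a$.

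\medskip
\emph{Step 1: the holonomy of $Y$.} Choose a horizontal direction on $X$ with no saddle connection. There are saddle connections of arbitrarily small height. To see this, stretch vertically while preserving area, and recall that the length of the shortest saddle connection is bounded in terms of the area. By Lemma~\ref{lem:adapted} and (F1), for each $\ell$ there is thus a triangulation $\T_\ell$ all of whose edges are longer than $\ell$.

On each triangle of the corresponding triangulation of $Y$, take the line field parallel to the longest side. Comparing the area of the triangle with the area $V'$ of $Y$, we see that this field jumps by an angle of at most $2\pi\kappa V'/(\ell|e'|)$ across an edge $e'$. Let $\gamma$ be a polygonal loop in $S\setminus\cZ$ with no segment parallel to a saddle connection. It crosses each saddle connection $e$ at most $B|e|$ times, for a constant $B$ depending on $\gamma$. The rotational holonomy of $F(\gamma)$ is the sum of the jumps, modulo $\pi$. It is therefore within $2\pi NB\kappa^2V'/\ell$ of a multiple of $\pi$. Letting $\ell\to\infty$ shows that $Y$ is a half-translation surface.

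\medskip
\emph{Step 2: the derivative of $F$.} Pass to a finite cover, branched over the marked points, on which both structures are translation structures. The hypothesis lifts, and we keep the notation. Let $V$ be the area of $X$, and write $v(a)$ and $v(a')$ for the holonomy vectors of oriented saddle connections. Let $M$ be the average over $X$ of the piecewise constant matrix $DF$.

Call a direction \emph{typical} if it is uniquely ergodic and contains no saddle connection. By (F4), almost every direction is typical. Let $w$ be a typical unit vector on $X$, and take saddle connections $\gamma_k$ whose directions tend to $w$. Their lengths tend to infinity. Any weak limit of their normalised length measures gives no mass to $\cZ$ and is invariant under the flow in direction $w$. So it is the normalised area. Integrating $DF$ along $\gamma_k$, and measuring the time spent in thin flow boxes along a saddle connection $a$, we obtain
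\[
\frac{v(\gamma_k')}{|\gamma_k|}\longrightarrow Mw,
\qquad
\frac{i(\gamma_k,a)}{|\gamma_k|}\longrightarrow\frac{|\det(w,v(a))|}{V}.
\]
The first limit gives $|Mw|\ge1/\kappa$ for almost all unit vectors $w$, so $M$ is invertible. Hence for almost every $w$ the direction of $Mw$ is typical on $Y$. We may then apply the second limit on $Y$ to the $\gamma_k'$. Since $i(\gamma_k',a')=i(\gamma_k,a)$, it gives
\[\frac{|\det(Mw,v(a'))|}{V'}=\frac{|\det(w,v(a))|}{V}.\]
By continuity this holds for all $w$. Thus $v(a')=\pm\lambda Mv(a)$, with $\lambda>0$ independent of $a$. The sides of a triangle are pairwise independent and sum to zero, so they all have the same sign here. By connectedness the sign is the same on all triangles. So $DF$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Regard $\phi$ as a map into $\A(S',\cZ')$. By Theorem~\ref{thm:arc} it is induced by a homeomorphism, which by Proposition~\ref{prop:affine} can be taken affine. If $N>3$, an affine map inducing $\phi$ sends each triangle to the only triangle with the prescribed sides, and is determined there by its action on the sides. So it is unique. If $N=3$, there are two triangles with the prescribed sides, and the two resulting maps differ by the involution $x\mapsto-x$.
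\end{proof}

\section{The pillowcase and the remaining hypotheses}\label{sec:sharp}

We now show that none of the hypotheses of Theorem~\ref{thm:main} can be dropped.

\subsection{The pillowcase}

Write $\PP=\R^2/\{x\mapsto\pm x+k : k\in2\Z^2\}$, with poles at the integer points. For each primitive vector $\pm v\in\Z^2$ there are two saddle connections $(v,\epsilon)$, $\epsilon\in\Z/2$, which we call \emph{twins}. The preimage of $(v,\epsilon)$ in the plane is $\{x:\det(v,x)\equiv\epsilon \bmod 2\}$.

\begin{proof}[Proof of Theorem~\ref{thm:pillow}]
(i) Twins are disjoint. Let $v,w$ be non-parallel, and put $d=|\det(v,w)|$. The map $x\mapsto(\det(v,x),\det(w,x))$ sends $\Z^2$ onto a lattice $\Lambda$ with $\Z^2/\Lambda$ cyclic of order $d$. The saddle connections $(v,\epsilon)$ and $(w,\delta)$ are disjoint exactly when $(\epsilon,\delta)+2\Z^2\subseteq\Lambda$. This means that
\[d=1,\qquad\text{or}\qquad d=2\ \text{ and }\ \epsilon=\delta.\]
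So $\iota(v,\epsilon)=(v,\epsilon+1)$ is an automorphism. It sends the sides of the triangle with vertices $(0,0),(1,0),(0,1)$ to three arcs that all end at the fourth pole. A cycle goes to a tree, so no homeomorphism induces $\iota$.

(ii) Every triangle on $\PP$ is a lattice triangle of area $1/2$, and every strictly convex quadrilateral is a parallelogram. So a triangulation has all edges flippable exactly when it consists of three pairs of twins, with slopes forming a Farey triangle. Call such a triangulation \emph{tetrahedral}. Two of its edges share a triangle unless they are twins.

A locally injective self-map takes a tetrahedral triangulation $\T_0$ to a tetrahedral one. By Lemma~\ref{lem:commute} it takes twins in $\T_0$ to twins. Linear maps act transitively on ordered Farey triangles. Translation by $t\in\Z^2$ adds $\det(v,t)$ to $\epsilon$, so translations and $\iota$ realise all eight ways of exchanging twins in $\T_0$. By Lemma~\ref{lem:unique}, the map lies in the group generated by $\Aff(\PP)$ and $\iota$. The affine group acts faithfully, commutes with $\iota$, and does not contain $\iota$.

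(iii) We first embed $\A(\PP)$ in $\A(\TT_2)$. On $\TT_2$ there are also two saddle connections for each primitive $\pm v$. Their midpoints are two points that depend only on $v \bmod 2$; number them $0$ and $1$. Each non-zero class modulo $2$ contains two classes $\pm v \bmod 4$; number these too, by $\chi(v)\in\Z/2$. Send $(v,\epsilon)$ to the saddle connection with vector $v$ and midpoint $\epsilon+\chi(v)$. If $d\le1$, the images are disjoint. If $d=2$, then $v\equiv w \bmod 2$ and $\chi(v)\ne\chi(w)$, and saddle connections with these vectors cross only at a common midpoint. So the map is simplicial, and it is clearly injective.

Conversely, let $\phi\colon\A(\PP)\to\A(Y)$ be locally injective. Then $Y$ has $N=6$. If $Y$ is a sphere, it is a pillowcase by Gauss--Bonnet. Otherwise it is a torus with two marked points, and both are removable, since no elliptic function has just one simple pole.

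The image of a tetrahedral triangulation has all edges flippable. Any two consecutive angles at a vertex then sum to less than $\pi$, so both vertices have degree at least five. Each of the four triangles has a loop as a side, so there are at least two loops. It follows that each vertex carries a loop. These two loops are parallel, and they cut $Y$ into two cylinders, each with two transverse arcs. By Lemma~\ref{lem:commute} the loops are the images of twins, and each other pair of twins has one image in each cylinder.

Run through the bi-infinite sequence of tetrahedral triangulations containing the first pair of twins. Each step twists both cylinders by one flip. Let them have circumference $1$ and heights $h_0,h_1$. At step $k$, the triangles on a loop have third vertices $(x_0+k,h_0)$ and $(x_1\pm k,-h_1)$, after a reflection if necessary. The loop stays flippable, so $h_1(x_0+k)+h_0(x_1\pm k)$ is bounded. Hence $h_0=h_1$.

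Flipping both loops gives the image of another tetrahedral triangulation. Its loops are the two new edges, and their direction forms a lattice basis with the old one. The two cylinders have equal heights in this direction too. So the marked points differ by a point of order two, and $Y$ is affine equivalent to $\TT_2$.
\end{proof}

\subsection{Dimension, local injectivity and flip graphs}

\begin{exa}[Larger targets]
Given $X$ and $k\ge1$, mark $k$ further points that lie on no saddle connection of $X$. Then $\A(X)$ embeds in the complex of the new surface, which is not affine equivalent to $X$. The dimension grows by $3k$, and every larger dimension has this form. There are also embeddings of a less geometric kind. Take a connected double cover of $X$, branched only over $\cZ$, and send each saddle connection to an arbitrarily chosen lift. This gives uncountably many injective simplicial maps.
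\end{exa}

\begin{exa}[Maps injective on simplices]
Let $X$ be a translation surface tiled by $n$ unit squares, with all corners marked, so that $N=3n$. The midpoint of a saddle connection is one of the $3n$ centres of squares and of their edges. Distinct saddle connections with the same midpoint cross. So taking midpoints defines a simplicial retraction of $\A(X)$ onto any maximal simplex, and this map is injective on every simplex.
\end{exa}

The \emph{saddle flip graph} has the triangulations of $X$ as vertices and the flips as edges. Automorphisms of $\A(X)$ act on it, so its rigidity would be another strengthening of the isomorphism theorem. That strengthening is false.

\begin{exa}[Saddle flip graphs are not rigid]\label{exa:flip}
For $g\ge2$, glue $2g-1$ unit squares with horizontal permutation $(1\,2)(3\,4)\cdots$ and vertical permutation $(2\,3)(4\,5)\cdots$. The resulting staircase $X$ has genus $g$, and all corners form one singularity. Both permutations are involutions, so rotating every square by $\pi$ about its centre defines an affine involution $\rho$.

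Every triangle on $X$ is a lattice triangle of area $1/2$. It therefore has a side of finite positive slope or a side of finite negative slope, but not both. Call it \emph{positive} or \emph{negative} accordingly. In a triangulation $\T$, triangles of opposite kinds meet only along edges of squares. So the negative triangles fill a union of squares, which is invariant under $\rho$. Let $\Phi(\T)$ be the triangulation obtained by applying $\rho$ to the negative triangles and keeping the positive ones.

Every flip takes place in a parallelogram of area $1$. Either all four of its triangles are of one kind, or it is one of the unit squares. In both cases $\Phi$ sends the flip to a flip. As $\Phi^2$ is the identity, $\Phi$ is an automorphism of the saddle flip graph.

Let $f,f'$ be the two vertical edges of the first square, which $\rho$ exchanges. Let $\T^+$ and $\T^-$ consist of the edges of the squares together with all positive, respectively all negative, diagonals. Then $\Phi$ fixes $\T^+$, $\T^-$ and the flip of $f$ in $\T^+$. But it sends the flip of $f$ in $\T^-$ to the flip of $f'$. So $\Phi$ is not induced by any map of saddle connections, and in particular not by an affine diffeomorphism.
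\end{exa}

\end{document}
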